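\documentclass{amsart}

\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black,urlcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\wt}{\widetilde}
\newcommand{\Lap}{\Delta}

\begin{document}

\title[Partition functions of radially symmetric Coulomb gases]{A short proof of the partition function expansions for radially symmetric determinantal and Pfaffian Coulomb gases}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the Byun--Kang--Seo expansions for the partition functions of random normal matrix and planar symplectic ensembles with a radially symmetric potential.
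One argument covers both ensembles and both shapes of the droplet.
We deform the Legendre transform of the potential linearly to that of a solvable model, and we expand the orthogonal norms by iterating an integration by parts formula.
The expansion is uniform in the degree, so low and high degrees need not be separated.
As a by-product, the error term for a disc droplet improves from $O(N^{-1/12}(\log N)^3)$ to the optimal $O(N^{-1})$, and the expansions continue to all orders.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $Q$ be an external potential on $\C$, and write $dA=d^2z/\pi$ and $\Lap=\partial\bar\partial$.
The random normal matrix ensemble and the planar symplectic ensemble are the $N$-particle Coulomb gases with partition functions
\begin{align}
Z_N&:=\int_{\C^N}\prod_{j>k}|z_j-z_k|^2\prod_{j=1}^N e^{-NQ(z_j)}\,dA(z_j), \label{ZN}\\
\wt Z_N&:=\int_{\C^N}\prod_{j>k}|z_j-z_k|^2|z_j-\bar z_k|^2\prod_{j=1}^N|z_j-\bar z_j|^2e^{-2NQ(z_j)}\,dA(z_j). \label{ZN symp}
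\end{align}
The first is a determinantal point process and the second is Pfaffian.
As $N\to\infty$, the particles distribute themselves according to the equilibrium measure $\mu_Q$, the probability measure minimizing
\[
I_Q[\mu]:=\iint\log\frac1{|z-w|}\,d\mu(z)\,d\mu(w)+\int Q\,d\mu .
\]
Its support $S$ is called the droplet. We will also need the entropy and the logarithmic potential at the origin,
\[
E_Q[\mu_Q]:=\int\log\Lap Q\,d\mu_Q,\qquad U_{\mu_Q}(0):=-\int\log|z|\,d\mu_Q(z).
\]
This note concerns the expansions of $\log Z_N$ and $\log\wt Z_N$ through the constant term when $Q$ is radially symmetric.

\subsection{Summary of previous results}

\begin{itemize}
\item \textbf{(General potentials)} Zabrodin and Wiegmann \cite{ZW} predicted the expansion of $\log Z_N$ through the constant term. Lebl\'e and Serfaty \cite{LS} proved an expansion through order $N$ at every temperature.
\smallskip
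\item \textbf{(Radially symmetric potentials)} The formulas in Theorems~\ref{Thm annulus} and \ref{Thm disc} below are due to Byun, Kang and Seo \cite{BKS}. They apply Laplace's method to each orthogonal norm and sum by the Euler--Maclaurin formula. For a disc droplet, Laplace's method is not uniform in the degree. They therefore cut the sum at degree $N^{1/6}$, expand the two parts differently, and check that the cut-off cancels. The resulting error is $O(N^{-1/12}(\log N)^3)$, although they expect $O(N^{-1})$. The symplectic ensemble takes a second, parallel computation.
\smallskip
\item \textbf{(Extensions)} This scheme has been extended to spectral gaps \cite{ACC}, the sphere \cite{BKSY}, hard walls \cite{AFLS,SF} and further singularities \cite{Noda}. When the droplet contains the origin, the error in \cite{ACC,Noda} is again $O(N^{-1/12}(\log N)^3)$.
\smallskip
\item \textbf{(Toric norming constants)} Norms of monomials have also been studied in K\"ahler geometry. The work closest to our method is that of Song and Zelditch \cite{SZ} on $\mathbb{CP}^1$. They write the norms in the moment coordinate, follow a linear path of Legendre transforms, and compare with a solvable model. They find the uniform limit of the normalized ratio by treating interior and boundary degrees separately.
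\end{itemize}

\subsection{Main results}

Let $Q(z)=q(|z|)$. We assume throughout that
\begin{enumerate}[label=(\alph*)]
\item $\liminf_{|z|\to\infty}Q(z)/(2\log|z|)>1$;
\item $Q$ is subharmonic in $\C\setminus\{0\}$, that is, $\phi(t):=q(e^{t/2})$ is convex on $\R$;
\item $Q$ is $C^\infty$ and $\Lap Q>0$ in a neighborhood of $S$.
\end{enumerate}
Every potential allowed in \cite{BKS} satisfies these conditions; for smooth $q$, (b) is their requirement that $rq'(r)$ be increasing.
By \cite[Section IV.6]{ST},
\[
S=\{r_0\le|z|\le r_1\},\qquad r_0q'(r_0)=0,\qquad r_1q'(r_1)=2,\qquad d\mu_Q=\Lap Q\cdot\mathbf 1_S\,dA .
\]
We write $S=\mathbb A_{r_0,r_1}$ if $r_0>0$ and $S=\mathbb D_{r_1}$ if $r_0=0$.

\begin{thm}[\textbf{Annular droplet}]\label{Thm annulus}
Let $r_0>0$ and put
\begin{equation}\label{F annulus}
\begin{split}
F_Q[\mathbb A_{r_0,r_1}]&:=\frac1{12}\log\frac{r_0^2\Lap Q(r_0)}{r_1^2\Lap Q(r_1)}-\frac1{16}\Big[r\,\frac{\partial_r\Lap Q(r)}{\Lap Q(r)}\Big]_{r_0}^{r_1}\\
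&\quad+\frac1{24}\int_{r_0}^{r_1}\Big(\frac{\partial_r\Lap Q(r)}{\Lap Q(r)}\Big)^2r\,dr .
\end{split}
\end{equation}
\begin{enumerate}[label=(\roman*)]
\item \textup{\textbf{(Random normal matrix ensemble)}} As $N\to\infty$,
\begin{align*}
\log Z_N&=-N^2I_Q[\mu_Q]+\frac12N\log N+\Big(\frac{\log(2\pi)}2-1-\frac12E_Q[\mu_Q]\Big)N\\
&\quad+\frac12\log N+\frac{\log(2\pi)}2+F_Q[\mathbb A_{r_0,r_1}]+O(N^{-1}).
\end{align*}
\item \textup{\textbf{(Planar symplectic ensemble)}} As $N\to\infty$,
\begin{align*}
\log\wt Z_N&=-2N^2I_Q[\mu_Q]+\frac12N\log N+\Big(\frac{\log(4\pi)}2-1-U_{\mu_Q}(0)-\frac12E_Q[\mu_Q]\Big)N\\
&\quad+\frac12\log N+\frac{\log(2\pi)}2+\frac12F_Q[\mathbb A_{r_0,r_1}]+\frac18\log\frac{\Lap Q(r_0)}{\Lap Q(r_1)}+O(N^{-1}).
\end{align*}
\end{enumerate}
Both error terms have complete asymptotic expansions in powers of $N^{-1}$.
\end{thm}

\begin{thm}[\textbf{Disc droplet}]\label{Thm disc}
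Let $r_0=0$ and put
\begin{equation}\label{F disc}
F_Q[\mathbb D_{r_1}]:=\frac1{12}\log\frac1{r_1^2\Lap Q(r_1)}-\frac{r_1}{16}\frac{\partial_r\Lap Q(r_1)}{\Lap Q(r_1)}+\frac1{24}\int_0^{r_1}\Big(\frac{\partial_r\Lap Q(r)}{\Lap Q(r)}\Big)^2r\,dr .
\end{equation}
\begin{enumerate}[label=(\roman*)]
\item \textup{\textbf{(Random normal matrix ensemble)}} As $N\to\infty$,
\begin{align*}
\log Z_N&=-N^2I_Q[\mu_Q]+\frac12N\log N+\Big(\frac{\log(2\pi)}2-1-\frac12E_Q[\mu_Q]\Big)N\\
&\quad+\frac5{12}\log N+\frac{\log(2\pi)}2+\zeta'(-1)+F_Q[\mathbb D_{r_1}]+O(N^{-1}).
\end{align*}
\item \textup{\textbf{(Planar symplectic ensemble)}} As $N\to\infty$,
\begin{align*}
\log\wt Z_N&=-2N^2I_Q[\mu_Q]+\frac12N\log N+\Big(\frac{\log(4\pi)}2-1-U_{\mu_Q}(0)-\frac12E_Q[\mu_Q]\Big)N\\
&\quad+\frac{11}{24}\log N+\frac{\log(2\pi)}2+\frac12\zeta'(-1)+\frac12F_Q[\mathbb D_{r_1}]\\
&\quad+\frac5{24}\log2+\frac18\log\frac{\Lap Q(0)}{\Lap Q(r_1)}+O(N^{-1}).
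\end{align*}
\end{enumerate}
Here $\zeta$ denotes Riemann's zeta function. Both error terms have complete asymptotic expansions in powers of $N^{-1}$.
\end{thm}

\begin{rem}[\textbf{The error terms}]
Theorems~\ref{Thm annulus} and \ref{Thm disc} contain Theorems 1.1 and 1.2 of \cite{BKS}.
To our knowledge, the bound $O(N^{-1})$ in Theorem~\ref{Thm disc} and its continuation to all orders are new for general $Q$.
The bound cannot be improved: for $Q=|z|^2$ the error in (i) is $1/(12N)+O(N^{-2})$, by \eqref{Stirling} and \eqref{Ginibre 1}.
\end{rem}

\begin{rem}[\textbf{Sources of the method}]
The product formulas and the Euler--Maclaurin formula are used here as in \cite{BKS}.
The coordinate and the path of Subsection~\ref{Subsec coordinate} are those of \cite{SZ}, and Lemma~\ref{Lem smooth} is the one-dimensional case of the boundary condition of Guillemin \cite{Gu} and Abreu \cite{Ab}.
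Averages against a normalized monomial on a toric variety are expanded in \cite{BGU,PS}.
Iterated integration by parts is the device of Bleistein \cite{Bl} in uniform asymptotics and of Barbour \cite{Ba} in Stein's method.
Differentiating a partition function along a path of potentials is also standard, see e.g.\ \cite{BG,Eum}.
Our contribution is to combine these ideas so that the origin of a disc droplet needs no separate analysis.
\end{rem}

\subsection{Outline of the proof}\label{Subsec outline}

For $n\ge1$ and $0<\tau\le1$, the substitution $t=\log|z|^2$ gives
\begin{equation}\label{H def}
H_n(\tau):=\int_\C|z|^{2n\tau-2}e^{-nQ(z)}\,dA(z)=\int_\R e^{n(\tau t-\phi(t))}\,dt .
\end{equation}
In this notation the classical product formulas (see \cite{AEP,BKS}) read
\begin{equation}\label{product}
Z_N=N!\,e^{\Sigma_1},\qquad \wt Z_N=2^NN!\,e^{\Sigma_2},\qquad\text{where}\quad \Sigma_b:=\sum_{k=1}^N\log H_{bN}(k/N).
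\end{equation}
We recall the reason.
In \eqref{ZN}, expand the two Vandermonde determinants; only the $N!$ diagonal terms survive the angular integrations.
In \eqref{ZN symp}, the polynomial factor is the Vandermonde determinant of $z_1,\bar z_1,\dots,z_N,\bar z_N$ times $\prod_j(z_j-\bar z_j)$.
The angular mean of $z^l\bar z^m(z-\bar z)$ vanishes unless $|l-m|=1$, so the exponents $0,\dots,2N-1$ must be paired as $\{2k-2,2k-1\}$.
This leaves $2^NN!$ terms, each equal to $\prod_k\int|z|^{4k-2}e^{-2NQ}\,dA$.

Thus the two ensembles sample $H_n$ on the \emph{same} grid $\tau=k/N$, and they differ only in the value $n=bN$.
We compare $H_n$ with the corresponding integral $H_n^0$ for a model, which is Gaussian for an annulus and Ginibre for a disc.
The main step, Proposition~\ref{Prop norm}, expands $\log(H_n/H_n^0)$ uniformly in $\tau$, with coefficients that are smooth on the \emph{closed} interval $[0,1]$.
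It then remains to sum smooth functions over the grid.

For this we use three classical formulas \cite[Sections 2.10, 5.11, 5.17]{NIST}.
With $[g]_\eta^1:=g(1)-g(\eta)$, the Euler--Maclaurin formula for $g\in C^\infty[0,1]$ is
\begin{equation}\label{EM}
\sum_{k=1}^Ng(k/N)=N\int_0^1g+\frac12[g]_0^1+\frac1{12N}[g']_0^1+O(N^{-3}).
\end{equation}
The factorial and the Barnes function $G(N+1)=\prod_{k=1}^N\Gamma(k)$ satisfy
\begin{align}
\log N!&=N\log N-N+\frac12\log(2\pi N)+\frac1{12N}+O(N^{-3}),\label{Stirling}\\
\log G(N+1)&=\frac{N^2}2\log N-\frac34N^2+\frac N2\log(2\pi)-\frac{\log N}{12}+\zeta'(-1)+O(N^{-2}).\label{Barnes}
\end{align}
Each of the three remainders has a complete asymptotic expansion in powers of $N^{-1}$.

\subsection*{Plan of the paper}
Section~\ref{Sec norm} establishes the uniform expansion of the norms.
Section~\ref{Sec proof} sums it and proves both theorems.
Section~\ref{Sec examples} checks it against two solvable examples.

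\section{Asymptotics of the orthogonal norm}\label{Sec norm}

\subsection{The mass coordinate}\label{Subsec coordinate}

With $r=e^{t/2}$ we have $\phi'(t)=rq'(r)/2$ and $\phi''(t)=r^2\Lap Q(r)$.
We use $y=\phi'(t)$ as a coordinate. On the droplet, $y$ is the equilibrium mass of the disc of radius $r$.
By (c), for a small fixed $\varepsilon>0$ the inverse function $t=t(y)$ is smooth on
\[
J:=[-\varepsilon,1+\varepsilon]\quad\text{(annulus)},\qquad J:=(0,1+\varepsilon]\quad\text{(disc)}.
\]
Write $r_y:=e^{t(y)/2}$, which is consistent with the notation $r_0,r_1$.
The Legendre transform $u(y):=y\,t(y)-\phi(t(y))$ satisfies
\[
u'(y)=t(y),\qquad u''(y)=\frac1{p(y)},\qquad\text{where}\quad p(y):=\phi''(t(y))=r_y^2\Lap Q(r_y).
\]
We denote by $u_0$, $p_0$, $H_n^0$ the same objects for the following model potential $\phi_0$:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|cccc}
&\phi_0(t)&u_0(y)&p_0(y)&H_n^0(\tau)\\ \hline
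\text{annulus}&t^2/2&y^2/2&1&\sqrt{2\pi/n}\;e^{n\tau^2/2}\\
\text{disc}&e^t&y\log y-y&y&n^{-n\tau}\,\Gamma(n\tau)
\end{array}
\]
Join the model to the given potential by setting, for $0\le s\le1$,
\[
v:=u-u_0,\qquad u_s:=u_0+sv,\qquad p_s:=\frac1{u_s''}=\frac{p_0}{1+sp_0v''}.
\]

\begin{lem}\label{Lem smooth}
The function $v$ is smooth on the closure $\bar J$, and $1+sp_0v''>0$ on $\bar J\times[0,1]$.
In particular $p_s(y)$ is smooth on $\bar J\times[0,1]$ and positive for $y\in J$.
\end{lem}

\begin{proof}
On $J$ the function $v$ is smooth and $1+sp_0v''=1-s+sp_0/p>0$.
Only the point $y=0$ in the disc case remains.
There $Q=f(x)$ with $x=|z|^2$ and $f$ smooth up to $x=0$.
This is Whitney's lemma \cite{Wh}: we have $d/dx=(2r)^{-1}d/dr$, and if $g(r)$ is smooth and even, then so is $g'(r)/r=\int_0^1g''(\theta r)\,d\theta$.
Now $y=xf'(x)$ and $dy/dx=\Lap Q>0$, also at $x=0$.
Hence $x$ and $x/y$ are smooth functions of $y\in\bar J$, and $x/y>0$.
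So $v=y\log(x/y)+y-f(x)$ is smooth on $\bar J$. Finally, $1+syv''=1$ at $y=0$.
\end{proof}

The aim of this section is the following expansion, in which
\[
\BB[p]:=\frac1{12}\frac{(p')^2}p-\frac18p''.
\]

\begin{prop}\label{Prop norm}
There are functions $a_0,a_1,\ldots\in C^\infty[0,1]$ such that for each $M\ge0$, as $n\to\infty$,
\begin{equation}\label{norm expansion}
\log\frac{H_n(\tau)}{H_n^0(\tau)}=\sum_{m=0}^Mn^{1-m}a_m(\tau)+O(n^{-M})
\end{equation}
uniformly for $0<\tau\le1$. On $(0,1]$,
\begin{equation}\label{a012}
a_0=u-u_0,\qquad a_1=-\tfrac12(\log p-\log p_0),\qquad a_2=\BB[p]-\BB[p_0].
\end{equation}
\end{prop}

\subsection{Integration by parts}

For the rest of this section, primes denote derivatives in $y$, and all estimates are uniform in $s\in[0,1]$ and $\tau\in(0,1]$.
Define
\[
w_s(y):=e^{n(u_s(y)+(\tau-y)u_s'(y))},\qquad K_s:=\int_Jw_s\,\frac{dy}{p_s},\qquad\langle\psi\rangle_s:=\frac1{K_s}\int_J\psi\,w_s\,\frac{dy}{p_s}.
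\]
Then
\begin{equation}\label{w prime}
w_s'=n(\tau-y)\,w_s/p_s .
\end{equation}
In the disc case, $w_s/p_s$ is $y^{n\tau-1}$ times a smooth function on $\bar J\times[0,1]$.
So $K_s$ is finite and may be differentiated in $s$ under the integral sign. Moreover $w_s(0+)=0$ in that case.

\begin{lem}\label{Lem parts}
There is $c>0$ such that
\begin{equation}\label{localization}
H_n(\tau)=K_1\big(1+O(e^{-cn})\big),\qquad H_n^0(\tau)=K_0\big(1+O(e^{-cn})\big),
\end{equation}
and, for all $g\in C^1(\bar J)$,
\begin{equation}\label{parts}
n\big\langle(y-\tau)g\big\rangle_s=\langle p_sg'\rangle_s+O\big(e^{-cn}\max|g|\big).
\end{equation}
\end{lem}

\begin{proof}
We first show that $w_s=O(e^{-cn})K_s$ at both ends of $J$.
Let $\Lambda$ be an upper bound for $p_s$ on $\bar J\times[0,1]$, and put $c:=\varepsilon^2/(4\Lambda)$.
For $1\le y\le1+\varepsilon/2$, \eqref{w prime} gives
\[
\log\frac{w_s(y)}{w_s(1+\varepsilon)}=n\int_y^{1+\varepsilon}\frac{\xi-\tau}{p_s(\xi)}\,d\xi\ge cn .
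\]
Integrating over these $y$, we get $K_s\ge\frac\varepsilon{2\Lambda}e^{cn}w_s(1+\varepsilon)$.
For an annulus, the same argument with $-\varepsilon/2\le y\le0$ bounds $w_s(-\varepsilon)$. For a disc, $w_s$ vanishes at the left end.

Formula \eqref{parts} now follows by integrating $(gw_s)'=\big(p_sg'-n(y-\tau)g\big)w_s/p_s$ over $J$.

The substitution $t=u'(y)$ shows that $K_1$ is the part of the integral \eqref{H def} over $u'(J)$.
To the right of this interval the convex function $\phi$ has slope at least $1+\varepsilon$, so that tail is at most $w_1(1+\varepsilon)/(n\varepsilon)$.
For an annulus, the left tail is likewise at most $w_1(-\varepsilon)/(n\varepsilon)$. For a disc there is no left tail.
The same applies to $\phi_0$ and $K_0$, which proves \eqref{localization}.
\end{proof}

\subsection{Proof of Proposition~\ref{Prop norm}}

Differentiate $K_s$, using $\partial_s(1/p_s)=v''$, and apply \eqref{parts} with $g=v'$:
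\begin{equation}\label{s derivative}
\partial_s\log K_s=n\langle v\rangle_s-n\big\langle(y-\tau)v'\big\rangle_s+\langle p_sv''\rangle_s=n\langle v\rangle_s+O(e^{-cn}).
\end{equation}

To expand $\langle v\rangle_s$, let $\psi$ be a smooth function of $(y,\tau,s)\in\bar J\times[0,1]^2$. Displaying only the variable $y$, set
\[
D\psi(y):=\frac{\psi(y)-\psi(\tau)}{y-\tau}=\int_0^1\psi'\big(\tau+\theta(y-\tau)\big)\,d\theta,\qquad T\psi:=p_s\cdot(D\psi)' .
\]
By Lemma~\ref{Lem smooth}, $D\psi$ and $T\psi$ are again smooth on this compact set, hence bounded. The operators $D$ and $T$ do not involve $n$.
Since $\psi=\psi(\tau)+(y-\tau)D\psi$, formula \eqref{parts} with $g=D\psi$ gives
\[
\langle\psi\rangle_s=\psi(\tau)+\frac1n\langle T\psi\rangle_s+O(e^{-cn}).
\]
Apply this to $\psi=v,Tv,\dots,T^Mv$, and bound $\langle T^{M+1}v\rangle_s$ by the maximum of $|T^{M+1}v|$. The result is
\[
\langle v\rangle_s=\sum_{m=0}^Mn^{-m}(T^mv)(\tau)+O(n^{-M-1}).
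\]
Insert this in \eqref{s derivative}, integrate over $s$, and use \eqref{localization}. We obtain \eqref{norm expansion} with
\[
a_m(\tau):=\int_0^1(T^mv)(\tau)\,ds,
\]
and these functions are smooth on $[0,1]$.

It remains to verify \eqref{a012}. Clearly $a_0=v$.
Put $\kappa:=v''$, so that $\partial_sp_s=-p_s^2\kappa$, and evaluate at $y=\tau>0$.
By Taylor's formula, the first three derivatives of $D\psi$ at $\tau$ are $\psi''/2$, $\psi'''/3$ and $\psi^{(4)}/4$. Therefore
\[
(Tv)(\tau)=\tfrac12p_s\kappa=-\tfrac12\,\partial_s\log p_s,
\]
which gives $a_1$, and
\[
(T^2v)(\tau)=\tfrac12p_s\big(p_s(Dv)'\big)''=\tfrac14p_sp_s''\kappa+\tfrac13p_sp_s'\kappa'+\tfrac18p_s^2\kappa''.
\]
On the other hand,
\begin{align*}
\partial_s\big((p_s')^2/p_s\big)&=-3(p_s')^2\kappa-2p_sp_s'\kappa',\\
\partial_sp_s''&=-2(p_s')^2\kappa-2p_sp_s''\kappa-4p_sp_s'\kappa'-p_s^2\kappa''.
\end{align*}
Taking $\frac1{12}$ of the first line minus $\frac18$ of the second shows that $(T^2v)(\tau)=\partial_s\BB[p_s]$. This gives $a_2$. \qed

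\section{Proof of Theorems~\ref{Thm annulus} and \ref{Thm disc}}\label{Sec proof}

\subsection{Summation}

Let $b\in\{1,2\}$, and let $\Sigma_b^0$ be the sum in \eqref{product} with $H^0$ in place of $H$.
Take $n=bN$ and $M=2$ in \eqref{norm expansion}, and sum over $\tau=k/N$ by \eqref{EM}:
\begin{equation}\label{summed}
\begin{split}
\Sigma_b-\Sigma_b^0&=bN^2\int_0^1a_0+N\Big(\frac b2[a_0]_0^1+\int_0^1a_1\Big)\\
&\quad+\Big(\frac b{12}[a_0']_0^1+\frac12[a_1]_0^1+\frac1b\int_0^1a_2\Big)+O(N^{-1}).
\end{split}
\end{equation}
By \eqref{a012}, each coefficient is a quantity built from $u$ minus the same quantity built from $u_0$.
For the constant term we pass through the interval $[\eta,1]$ and use the continuity of $a_0',a_1,a_2$ at $0$. Thus, with
\begin{align*}
W_b[u]&:=bN^2\int_0^1u+\frac N2\Big(b\,[u]_0^1-\int_0^1\log p\Big),\\
C_b[u;\eta]&:=\frac b{12}[u']_\eta^1-\frac14[\log p]_\eta^1+\frac1b\int_\eta^1\BB[p],
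\end{align*}
formula \eqref{summed} becomes
\begin{equation}\label{master}
\Sigma_b-\Sigma_b^0=W_b[u]-W_b[u_0]+\lim_{\eta\downarrow0}\big(C_b[u;\eta]-C_b[u_0;\eta]\big)+O(N^{-1}).
\end{equation}

\begin{lem}\label{Lem identify}
Let $b\in\{1,2\}$, and let $\eta\in[0,1)$ satisfy $r_\eta>0$. Then
\begin{align}
W_b[u]&=-bN^2I_Q[\mu_Q]-N\Big(\frac12E_Q[\mu_Q]+(b-1)U_{\mu_Q}(0)\Big),\label{W}\\
C_b[u;\eta]&=\frac1bF_Q[\mathbb A_{r_\eta,r_1}]+\frac{b-1}{4b}\log\frac{\Lap Q(r_\eta)}{\Lap Q(r_1)},\label{C}
\end{align}
where $F_Q[\mathbb A_{r_\eta,r_1}]$ is \eqref{F annulus} with $r_\eta$ in place of $r_0$.
\end{lem}

\begin{proof}
Under $\mu_Q$, the coordinate $y$ is uniform on $[0,1]$ and independent of the uniform angle.
The mean of $\log|z-w|$ over the angles is $\frac12\max(\log|z|^2,\log|w|^2)$. Since $t(y)$ is increasing,
\[
I_Q[\mu_Q]=-\int_0^1y\,t(y)\,dy+\int_0^1\phi(t(y))\,dy=-\int_0^1u .
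\]
Put $L:=\log\Lap Q$, so that $\log p=t+L$. Then
\[
[u]_0^1=\int_0^1t(y)\,dy=-2U_{\mu_Q}(0),\qquad\int_0^1\log p=E_Q[\mu_Q]-2U_{\mu_Q}(0),
\]
and \eqref{W} follows.

For \eqref{C}, let a dot denote $\partial_t=\frac r2\partial_r$, and take all brackets and integrals from $y=\eta$ to $y=1$.
In this notation \eqref{F annulus} reads
\[
F:=F_Q[\mathbb A_{r_\eta,r_1}]=-\frac1{12}[t+L]-\frac18[\dot L]+\frac1{12}\int\dot L^2\,dt .
\]
Since $dy=p\,dt$, we have $p'=\partial_t\log p=1+\dot L$, and so
\[
\int\BB[p]\,dy=\frac1{12}\int(1+\dot L)^2\,dt-\frac18[\dot L]=F+\frac16[t]+\frac14[L].
\]
Together with $u'=t$ and $\log p=t+L$, this gives
\[
C_b[u;\eta]=\frac Fb+\frac{(b-1)(b-2)}{12b}[t]-\frac{b-1}{4b}[L].
\]
The middle term vanishes for $b=1,2$.
\end{proof}

\subsection{Annular droplet}

\begin{proof}[Proof of Theorem~\ref{Thm annulus}]
Here we may simply set $\eta=0$ in \eqref{master}. For the Gaussian model,
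\[
\Sigma_b^0-\frac N2\log\frac{2\pi}{bN}=\frac b{2N}\sum_{k=1}^Nk^2=b\Big(\frac{N^2}6+\frac N4+\frac1{12}\Big)=W_b[u_0]+C_b[u_0;0].
\]
Hence
\[
\Sigma_b=W_b[u]+\frac N2\log\frac{2\pi}{bN}+C_b[u;0]+O(N^{-1}).
\]
By Lemma~\ref{Lem identify}, \eqref{product} and \eqref{Stirling}, this is (i) for $b=1$ and (ii) for $b=2$.

For the last assertion, take $M$ arbitrarily large in \eqref{norm expansion}.
The remainders add up to $O(N^{1-M})$, and each sum $\sum_ka_m(k/N)$ has a complete Euler--Maclaurin expansion.
So the error in \eqref{summed} has a complete expansion in powers of $N^{-1}$, as does the one in \eqref{Stirling}.
\end{proof}

\subsection{Disc droplet}

\begin{proof}[Proof of Theorem~\ref{Thm disc}]
The model is now the Ginibre potential $|z|^2$, for which $r_\eta^2=\eta$ and the Laplacian is $1$.
The definition of $W_b$ and formula \eqref{C} give
\[
W_b[u_0]=-\frac{3b}4N^2-\frac{b-1}2N,\qquad C_b[u_0;\eta]=\frac1{12b}\log\eta .
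\]
As $\eta\downarrow0$ we have $r_\eta^2\Lap Q(r_\eta)/\eta=1/(1+\eta v''(\eta))\to1$.
Comparing \eqref{F annulus} with \eqref{F disc}, we see that $F_Q[\mathbb A_{r_\eta,r_1}]-\frac1{12}\log\eta\to F_Q[\mathbb D_{r_1}]$.
Thus \eqref{master} and \eqref{C} yield
\begin{equation}\label{disc sum}
\Sigma_b=W_b[u]+\big(\Sigma_b^0-W_b[u_0]\big)+\frac1bF_Q[\mathbb D_{r_1}]+\frac{b-1}{4b}\log\frac{\Lap Q(0)}{\Lap Q(r_1)}+O(N^{-1}).
\end{equation}

The model sums are explicit. Since $\Gamma(2k)=(2k-1)\Gamma(2k-1)$,
\begin{align*}
\Sigma_1^0&=\log G(N+1)-\frac{N(N+1)}2\log N,\\
\Sigma_2^0&=\frac12\log\frac{G(2N+1)\,(2N)!}{2^NN!}-N(N+1)\log(2N).
\end{align*}
By \eqref{Stirling} and \eqref{Barnes},
\begin{align}
\Sigma_1^0-W_1[u_0]&=\frac N2\log\frac{2\pi}N-\frac{\log N}{12}+\zeta'(-1)+O(N^{-2}),\label{Ginibre 1}\\
\Sigma_2^0-W_2[u_0]&=\frac N2\log\frac\pi N-\frac{\log N}{24}+\frac12\zeta'(-1)+\frac5{24}\log2+O(N^{-1}).\label{Ginibre 2}
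\end{align}
Substitute these and \eqref{W} in \eqref{disc sum}. By \eqref{product} and \eqref{Stirling}, we obtain (i) and (ii).
The complete expansions follow as for the annulus, because the remainders in \eqref{Ginibre 1} and \eqref{Ginibre 2} also have complete expansions.
\end{proof}

\section{Examples}\label{Sec examples}

For the two families considered in \cite[Section 4]{BKS}, Proposition~\ref{Prop norm} reduces to Stirling's series. These checks are not needed for the proofs.

\subsection{Mittag-Leffler ensemble}
Let $Q=|z|^{2\lambda}-2\alpha\log|z|$ with $\lambda,\alpha>0$. The droplet is an annulus. With $\sigma=(\tau+\alpha)/\lambda$,
\[
H_n(\tau)=\lambda^{-1}n^{-n\sigma}\Gamma(n\sigma),\qquad u(\tau)=\sigma\log\sigma-\sigma,\qquad p(\tau)=\lambda^2\sigma,\qquad\BB[p](\tau)=\frac1{12\sigma}.
\]
The proposition asserts that $\log H_n=nu+\frac12\log\frac{2\pi}{np}+\frac1n\BB[p]+O(n^{-2})$, which is Stirling's formula for $\Gamma(n\sigma)$.

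\subsection{Truncated unitary ensemble}
For $\alpha>0$, let $Q=-\alpha\log\big(1-|z|^2/(1+\alpha)\big)$ when $|z|^2<1+\alpha$, and $Q=+\infty$ elsewhere.
The infinite values are harmless, since away from the droplet we used only the convexity of $\phi$.
The droplet is the unit disc, $p(y)=y(1+y/\alpha)$, and \eqref{a012} gives
\[
a_1(\tau)=\frac12\log\frac\alpha{\alpha+\tau},\qquad a_2(\tau)=\frac1{12}\Big(\frac1\alpha-\frac1{\alpha+\tau}\Big).
\]
These agree with Stirling's series for the exact ratio
\[
\frac{H_n(\tau)}{H_n^0(\tau)}=\big(n(1+\alpha)\big)^{n\tau}\,\frac{\Gamma(n\alpha+1)}{\Gamma(n\alpha+n\tau+1)} .
\]
The factor $\Gamma(n\tau)$, whose Stirling series is not uniform as $\tau\to0$, has cancelled.

\end{document}
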